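\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Eigenfunction expansions and Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed locally symmetric space of noncompact type, of any
rank, arithmetic or not, no reordering or regrouping of the eigenfunctions of
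the Laplacian makes all expansions converge in $L^p$ when $p\ne2$. At high
frequency an $L^p$ bounded spectral projection becomes a Fourier multiplier
whose values are idempotents of a Hecke algebra. We show that such a multiplier
cannot pass from the identity to zero.
\end{abstract}

\maketitle

\section{Introduction}

When $1<p<\infty$, the theorem of M.~Riesz says that the Fourier series of every
$f\in L^p(\R/\Z)$ converges to $f$ in norm. On a torus of dimension $n\ge2$ the
order of summation matters. Sums over cubes still converge. Sums over balls,
which follow the order of the eigenvalues, converge only when $p=2$, by
Fefferman's theorem \cite{Fef}. This negative result was transplanted to all
closed manifolds of dimension $n\geq 2$ by Mityagin \cite{Mit} and by Kenig,
Stanton and Tomas \cite{KST}.

\smallskip

Is there always a substitute for the cubes? Fefferman, Hajduk and Robinson
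\cite[Section 6]{FHR}, working on bounded domains, asked whether finite sets of
eigenfunctions can be chosen so that the truncated expansions behave well in
$L^p$, and recorded the question as open. The answer is positive for rectangles
and for certain triangles, see \cite{AB,ABR}. We know of no published example,
domain or manifold, on which every choice fails for every $p\ne2$.

\smallskip

We prove that every closed locally symmetric space of noncompact type is such an
example (Theorem~\ref{main}). So is every compact orientable hyperbolic manifold
with geodesic boundary, under Dirichlet or Neumann conditions
(Corollary~\ref{boundary}). Euclidean domains are not treated here. The main
difficulty comes from the arithmetic spaces, which include all the irreducible
ones of rank at least two. They carry infinitely many Hecke operators, which are
bounded on every $L^p$ and commute with the Laplacian. One must show that these
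operators cannot be used to cut off the spectrum gradually.

\section{Spectral projections and their kernels}

Let $X$ be a symmetric space of noncompact type of dimension $n$. Its isometry
group is $G$. The identity component $G^\circ$ has finite index in $G$ and is
semisimple, with trivial centre and no compact factor. We fix $o\in X$, write
$K$ for its stabilizer in $G^\circ$, and put $\pp=T_oX\simeq\R^n$. For $w\in\pp$
the transvection $e^w\in G^\circ$ sends $o$ to $\exp_ow$.

Let $M=\Gamma\bs X$ be a closed manifold and let $F\subset X$ be a bounded
fundamental domain. Functions on $M$ are viewed as $\Gamma$-invariant functions
on $X$, and $D=\sqrt{-\Delta}$ on $M$. The commensurator $\Lambda$ is the
countable group of those $g\in G$ for which $\Gamma\cap g^{-1}\Gamma g$ has
finite index in $\Gamma$ and in $g^{-1}\Gamma g$.

\begin{definition}
A \emph{spectral projection} is the orthogonal projection of $L^2(M)$ onto the
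closed span of a set of eigenfunctions.
\end{definition}

Until Section~\ref{result} we assume $1<p<2$, and $p'$ is the conjugate
exponent. The parameter $h$ runs through a sequence tending to $0$. Constants
implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ do not depend on $h$.

\begin{definition}
An \emph{admissible family} is a family $T_h=B_h\psi(hD)$, where
$\psi\in C_c^\infty(0,\infty)$ is real and the operators $B_h$ commute with $D$
and are uniformly bounded on $L^p(M)$ and $L^{p'}(M)$. We denote by $k_h(x,y)$
the Schwartz kernel of $T_h$ multiplied by $h^n$.
\end{definition}

Products and adjoints of admissible families are admissible. When $B_h=I$ it is
classical \cite[Proposition 2.1]{BGT} that
\begin{equation}\label{calculus}
\begin{gathered}
|k_h|+h|\nabla k_h|\lesssim(1+d_M(x,y)/h)^{-2n},\\
k_h(\exp_y(hw),y)\longrightarrow(2\pi)^{-n}\int\psi(|\xi|)e^{iw\cdot\xi}\,d\xi ,
\end{gathered}
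\end{equation}
the convergence being locally uniform.

\begin{lemma}\label{bounds}
For an admissible family we have $|k_h|+h|\nabla k_h|\lesssim1$ and, uniformly
in $y$,
\[
h^{-n}\int_M\bigl(|k_h(x,y)|^p+|k_h(y,x)|^p\bigr)\,dx\lesssim1 .
\]
The last estimate also holds with $2$ in place of $p$.
\end{lemma}

\begin{proof}
Write $T_h=\psi_1(hD)T_h\psi_1(hD)$ with $\psi_1=1$ on the support of $\psi$.
Since $T_h$ is uniformly bounded on $L^2$, the first estimate follows from
\eqref{calculus} and the Cauchy--Schwarz inequality. The function $k_h(\cdot,y)$
is the image under $B_h$ of $h^n\psi(hD)(\cdot,y)$, whose $L^p$ norm is
$O(h^{n/p})$. The same applies to the adjoint.
\end{proof}

We give $X\times X$ the measure $dm_h=h^{-n}dx\,dy$ and write
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(m_h)$. Points of
$X\times X$ are denoted $z=(x,y)$ and $z'=(x',y')$. The next lemma expresses the
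commutation with $D$ as a mean value property.

\begin{lemma}\label{mean}
Let $T_h$ be admissible and let $r>0$ be small. There are operators
\[
A_hf(z)=\int b_h\Bigl(z,z',\frac{d(x,x')-d(y,y')}{h}\Bigr)f(z')\,dm_h(z')
\]
with the following properties.
\begin{itemize}
\item[(a)] The function $b_h(z,z',\tau)$ vanishes unless $d(x,x')$ and $d(y,y')$
belong to $[r,4r]$. It is $O((1+|\tau|)^{-2})$, and so are its first
derivatives.
\item[(b)] The $A_h$ are uniformly bounded in the norm of $L^2(m_h)$ on
functions supported in a fixed compact set.
\item[(c)] $A_hk_h-k_h=O(h^N)$ uniformly, for every $N$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $10r$ smaller than the injectivity radius of $M$. Let $\chi$ be a
Schwartz function with $\|\chi\|_2=1$ and $\hat\chi$ supported in $(2r,3r)$. By
the wave parametrix and stationary phase (see \cite[Lemma 5.1.3]{Sog} and its
proof), for $s\ge1$ the kernel of $E_s=\chi(s-D)$ is
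\[
s^{(n-1)/2}e^{isd(x,x')}a(x,x',s)+O(s^{-\infty}).
\]
Here $a$ is a symbol of order $0$ in $s$, smooth in $(x,x')$ and supported in
$r\le d(x,x')\le4r$.

Let $\psi_1\in C_c^\infty(0,\infty)$, $0\le\psi_1\le1$, be equal to $1$ near the
support of $\psi$, and consider the map
\[
B\longmapsto\int\psi_1(hs)\,E_sBE_s^*\,ds .
\]
In an eigenbasis it multiplies each matrix entry of $B$ by a number of modulus
at most $1$. It is therefore a contraction in Hilbert--Schmidt norm. It sends
$T_h$ to $T_h\int\psi_1(hs)|\chi(s-D)|^2ds$, whose kernel is that of $T_h$ up to
$O(h^\infty)$. Up to $O(h^\infty)$ it acts on kernels by the stated formula,
with
\[
b_h(z,z',\tau)=\int\psi_1(t)\,t^{n-1}e^{it\tau}\,
a(x,x',t/h)\,\overline{a(y,y',t/h)}\,dt .
\]
Integration by parts gives (a). Lifting to $X\times X$ gives (c). It also gives
(b), once $f$ is cut into finitely many pieces supported in products of balls of
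radius $r$.
\end{proof}

\section{Kernels and isometries}

We now show that $k_h$ lives within distance $O(h)$ of the graphs of the
elements of $\Lambda$. For two convergent sequences in $G$ we write
$g_h\approx g_h'$ if their distance is $O(h)$ in a left invariant Riemannian
metric. We set
\[
\T(g_h,R)=\{(x,y):\ d(x,g_hy)\le Rh\}.
\]

\begin{definition}
Functions $f_h$ on $X\times X$ are \emph{sparse} if they are uniformly bounded,
supported in a fixed compact set, and satisfy
$h^{-n}\int(|f_h(x,y)|^p+|f_h(y,x)|^p)\,dx\lesssim1$ uniformly in $y$. They
\emph{charge} a convergent sequence $g_h\in G$ if
$\int_{\T(g_h,R)}|f_h|^2dm_h\gtrsim1$ for some $R$ and all small $h$.
\end{definition}

By Lemma~\ref{bounds}, the restrictions of $k_h$ to subsets of a fixed compact
set are sparse. The following remark will be used several times.

\smallskip
\noindent$(*)$ \emph{Let an analytic function on a bounded connected open set be
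the uniform limit of functions $u_h$. If $u_h=o(1)$ uniformly on sets $E_h$ of
volume $\gtrsim1$, then the function vanishes identically.}
\smallskip

Indeed it vanishes on $\limsup E_h$, which has positive volume.

\begin{lemma}\label{overlap}
Let $g_h$ and $g_h'$ converge in $G$. If $d(g_hy,g_h'y)\lesssim h$ on subsets of
volume $\gtrsim1$ of a fixed ball, then $g_h\approx g_h'$.
\end{lemma}

\begin{proof}
By $(*)$ the two limits agree. If the conclusion fails, then along a subsequence
$g_h^{-1}g_h'=\exp(\delta_hY_h)$, where $\delta_h\to0$, $\delta_h/h\to\infty$
and $Y_h$ tends to a nonzero Killing field $Y$. By $(*)$ again $|Y|^2=0$, a
contradiction.
\end{proof}

Let us say that $z$ and $z'$ are \emph{$R$-related} if $d(x,x')$ and $d(y,y')$
belong to $[r,4r]$ and differ by at most $Rh$.

\begin{lemma}\label{rigid}
Let $\rho_h$ and $\rho_h'$ be positive measures on a fixed compact subset of
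$X\times X$, all of whose marginals are bounded by a fixed multiple of the
volume. Assume that the $R$-related pairs have $\rho_h\otimes\rho_h'$ measure
$\gtrsim1$. Then along a subsequence there are a convergent sequence $g_h\in G$
and a constant $R'$ such that
$\rho_h(\T(g_h,R'))\gtrsim1$ and $\rho_h'(\T(g_h,R'))\gtrsim1$.
\end{lemma}

\begin{proof}
\emph{Step 1: distance coordinates.} Let $W$ be a set of $R$-related pairs, of
measure $\gtrsim1$. For a small $c>0$, the set $Z_0$ of points $z$ whose section
$W_z$ satisfies $\rho_h'(W_z)\ge c$ has $\rho_h(Z_0)\gtrsim1$. For $z\in Z_0$
consider the $n$-tuples $(z_1',\dots,z_n')$ in $W_z^n$. They have measure at
least $c^n$. Discard those for which
\[
|\det(\nabla_xd(x,x_i'))_i|<\theta\quad\text{or}\quad
|\det(\nabla_yd(y,y_i'))_i|<\theta .
\]
Since the marginals are bounded, we lose at most $c^n/2$ if $\theta>0$ is small
and fixed. By Fubini's theorem one tuple $(z_i')$ is retained for all $z$ in a
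set $Z_1\subset Z_0$ with $\rho_h(Z_1)\gtrsim1$.

Along a subsequence the $z_i'$ converge, and $\rho_h|_{Z_1}$ converges weakly to
a nonzero measure. Let $(x^0,y^0)$ be in its support. For the limiting tuple we
have $d(x^0,x_i')=d(y^0,y_i')\geq r$, and both determinants are at least
$\theta$ in modulus. By the inverse function theorem the equations
\begin{equation}\label{anchor}
d(\Phi_h(y),x_i')=d(y,y_i'),\qquad 1\le i\le n,
\end{equation}
define maps $\Phi_h$ from a small fixed closed ball $V$ around $y^0$ to a small
neighbourhood of $x^0$. They converge uniformly to an analytic local
diffeomorphism $\Phi$. We take $V$ and $\Phi(V)$ of diameter less than $r/4$.
Let $Z$ be the part of $Z_1$ in a small fixed neighbourhood of $(x^0,y^0)$. Then
$\rho_h(Z)\gtrsim1$, and for $(x,y)\in Z$ we have $y\in V$ and
$d(x,\Phi_h(y))\lesssim h$.

The pairs of $W$ whose first entry is in $Z$ still have measure $\gtrsim1$,
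because $Z\subset Z_0$. We apply the same construction to them, exchanging the
roles of $z$ and $z'$. This yields points $z_i=(x_i,y_i)$, a ball $V'$, maps
$\Phi_h'\to\Phi'$ and a set $Z'$ with the analogous properties, such that
$W\cap(Z\times Z')$ has measure $\gtrsim1$. Since the marginals are bounded,
\begin{equation}\label{almost}
d(\Phi_h(y),\Phi_h'(y'))=d(y,y')+O(h)
\end{equation}
on a subset of $V\times V'$ of volume $\gtrsim1$.

\smallskip
\emph{Step 2: the limit is an isometry.} The sets $V,V'$ are disjoint, and so
are $\Phi(V),\Phi'(V')$. By $(*)$ we have $d(\Phi(y),\Phi'(y'))=d(y,y')$ on
$V\times V'$. Differentiate in $y$. The transpose of $d\Phi_y$ maps a unit
vector to the unit vector $\nabla_yd(y,y')$, and the latter fills an open subset
of the sphere as $y'$ varies. Hence $d\Phi_y$ is isometric, and $\Phi$ extends
to some $g\in G$. A point of $X$ is determined by its distances to the points of
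an open set. Therefore $\Phi'=g$ on $V'$. For the same reason \eqref{anchor}
gives $x_i'=gy_i'$ in the limit, and likewise $x_i=gy_i$.

\smallskip
\emph{Step 3: the error is $O(h)$.} For $\tilde g\in G$ let $\delta_h(\tilde g)$
be the largest of the numbers
\[
\sup_Vd(\Phi_h,\tilde g),\quad \sup_{V'}d(\Phi_h',\tilde g),\quad
d(x_i,\tilde gy_i),\quad d(x_i',\tilde gy_i').
\]
Let $g_h$ minimize it, and let $\delta_h$ be the minimum. By Step 2,
$\delta_h\to0$ and $g_h\to g$. If $\delta_h=O(h)$, then $Z$ and $Z'$ lie in some
$\T(g_h,R')$ and the lemma is proved. Suppose instead that
$\delta_h/h\to\infty$ along a subsequence. Write
\[
g_h^{-1}\Phi_h(y)=\exp_y(\delta_hv_h(y)),\qquad
g_h^{-1}x_i'=\exp_{y_i'}(\delta_hu_i'),
\]
and define $v_h'$ and $u_i$ in the same way. These vectors have length at most
$1$, and we may assume that the $u_i$ and $u_i'$ converge. The first variation
of the distance is
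\[
\mathcal L(y,u;y',u')=u\cdot\nabla_yd(y,y')+u'\cdot\nabla_{y'}d(y,y').
\]
By \eqref{anchor}, $\mathcal L(y,v_h(y);y_i',u_i')=O(\delta_h)$ for
$1\le i\le n$. This linear system for $v_h(y)$ is uniformly invertible. Hence
$v_h$ converges uniformly to an analytic field $v$, and in the limit
$\mathcal L(y,v(y);y_i',u_i')=0$. Similarly $v_h'\to v'$. Dividing
\eqref{almost} by $\delta_h$ and using $(*)$ we find
\[
\mathcal L(y,v(y);y',v'(y'))=0\qquad\text{on }V\times V'.
\]
So along a geodesic $c$ that meets $V$ and $V'$, the function $v\cdot\dot c$ is
constant in $V$. Thus $\nabla_\eta v\cdot\eta=0$ for an open set of directions
$\eta$ at each point, and $v$ is a Killing field on $V$. It extends to a Killing
field $Y$ on $X$.

Every Killing field satisfies $\mathcal L(y,Y(y);y',Y(y'))=0$. Subtracting this
identity and letting $y$ vary in $V$, we get $v'=Y$ on $V'$ and $u_i'=Y(y_i')$
in the limit. In the same way $u_i=Y(y_i)$. But then
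$\delta_h(g_h\exp(\delta_hY))=o(\delta_h)$, which contradicts the choice of
$g_h$.
\end{proof}

The assumption $p<2$ enters in the next lemma.

\begin{lemma}\label{key}
If $f_h$ and $f_h'$ are sparse and $|\langle A_hf_h',f_h\rangle|\gtrsim1$, then
along a subsequence $f_h$ and $f_h'$ charge a common sequence $g_h$.
\end{lemma}

\begin{proof}
We have $\int_{|f_h|\le\e}|f_h|^2dm_h\lesssim\e^{2-p}$, and the same for $f_h'$.
By Lemma~\ref{mean}(b), for a small fixed $\e$ we may discard the sets where
these functions have modulus at most $\e$. Let $\rho_h$ and $\rho_h'$ be the
restrictions of $m_h$ to $\{|f_h|>\e\}$ and $\{|f_h'|>\e\}$. Their marginals are
$O(\e^{-p})$ times the volume. By Lemma~\ref{mean}(a), the pairs that are not
$R$-related contribute $O_\e(R^{-2})$ to the inner product. So for large $R$ the
$R$-related pairs have measure $\gtrsim1$, and Lemma~\ref{rigid} applies.
\end{proof}

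From now on $k_h$ is the kernel of an admissible family. The first assertion of
the next lemma is a relative of the velocity averaging lemmas of \cite{GLPS}. We
identify $T^*X$ with $TX$.

\begin{lemma}\label{compact}
Let $g_h$ converge in $G$ and put $\kappa_h(y,w)=k_h(g_h\exp_y(hw),y)$ on $TX$.
A subsequence converges strongly in $L^2_{\rm loc}(TX)$ to a function $\kappa$.
The norms $\|\kappa(y,\cdot)\|_2$ are bounded, and
$\sigma(y,\xi)=\int\kappa(y,w)e^{-iw\cdot\xi}dw$ is invariant under the geodesic
flow.
\end{lemma}

\begin{proof}
Let $\kappa$ be a weak$^*$ limit in $L^\infty(TX)$. The bound on
$\|\kappa(y,\cdot)\|_2$ comes from Lemma~\ref{bounds}. In the coordinates
$(y,w)$ the measure $m_h$ is $(1+o(1))\,dy\,dw$ on compact sets. Fix a ball $B$
and $R>0$. Let $f_h$ be equal to $\kappa_h-\kappa$ for $y\in B$, $|w|\le R$, and
to $0$ elsewhere. These functions are sparse. Strong convergence will follow if
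$\langle k_h,f_h\rangle\to0$. For a large compact set
$\Omega\subset X\times X$, Lemma~\ref{mean}(c) gives
\[
\langle k_h,f_h\rangle=\langle A_h(k_h1_{\Omega\cap\T(g_h,R')}),f_h\rangle
+\langle A_h(k_h1_{\Omega\setminus\T(g_h,R')}),f_h\rangle+o(1).
\]

Fix $R'$. In the coordinates $(y,w)$ and $(y',w')$ the last argument of $b_h$ is
\[
h^{-1}\bigl(d(\exp_y(hw),\exp_{y'}(hw'))-d(y,y')\bigr),
\]
which is bounded in $C^1$ on the relevant set. So the functions
$A_h(k_h1_{\Omega\cap\T(g_h,R')})$ are bounded and equicontinuous in $(y,w)$. As
$f_h$ tends weakly to $0$, the first term tends to $0$. This remains true when
$R'=R_h$ tends to infinity slowly enough.

If the second term does not tend to $0$, then along a subsequence $f_h$ and
$k_h1_{\Omega\setminus\T(g_h,R_h)}$ charge a common sequence $g_h'$. Since $f_h$
is bounded and supported in $\T(g_h,R)$, Lemma~\ref{overlap} gives
$g_h'\approx g_h$. Then for each $R''$ the set $\Omega\cap\T(g_h',R'')$ is
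eventually contained in $\T(g_h,R_h)$, a contradiction. Strong convergence is
proved.

The function $k_h(g_hx,y)$ is annihilated by $\Delta_x-\Delta_y$. We write this
equation in the coordinates $x=\exp_y(hw)$. Let $\nabla_i$ denote the horizontal
derivatives on $TX$ in an orthonormal frame $(e_i)$. Keep $x$ fixed, move $y$
along the geodesic with velocity $e_i$, and transport $u=\exp_y^{-1}x$ back by
parallelism. At the initial time $\dot u=-e_i+O(|u|^2)$ and $\ddot u=O(|u|)$.
Together with the form of $\Delta_x$ in normal coordinates, this gives
\[
\Delta_x=h^{-2}\Delta_w+O(1),\qquad
\Delta_y=h^{-2}\Delta_w-2h^{-1}\sum_i\nabla_i\partial_{w_i}+O(1).
\]
Here $O(1)$ stands for differential operators whose coefficients are locally
bounded in $C^\infty$. Multiplying the equation by $h$ and passing to the limit,
we obtain $\sum_i\nabla_i\partial_{w_i}\kappa=0$. Hence
$\sum_i\xi_i\nabla_i\sigma=0$, which is the required invariance.
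\end{proof}

We need Moore's theorem \cite{Moo}: in a unitary representation of $G^\circ$, a
vector fixed by a one-parameter subgroup that is unbounded in every simple
factor is fixed by $G^\circ$. Recall that $\xi\in\pp$ is \emph{regular} if its
centralizer in $\pp$ is abelian. Almost every $\xi$ is regular.

\begin{lemma}\label{moore}
Let $\Gamma_1$ be a subgroup of $\Gamma$ and let $u\in L^2(\Gamma_1\bs TX)$ be
invariant under the geodesic flow. Then $u$ is $G^\circ$-invariant. If $u\ne0$,
then $\Gamma_1$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
For almost every regular $\xi\in\pp$, the function $g\mapsto u(g\cdot(o,\xi))$
belongs to $L^2((\Gamma_1\cap G^\circ)\bs G^\circ)$ and is right invariant under
$e^{\R\xi}$. By Moore's theorem it is constant. A nonzero constant is square
integrable only if the volume is finite.
\end{proof}

\begin{lemma}\label{commens}
Let $\Omega\subset X\times X$ be compact and let $k_h1_\Omega$ charge a sequence
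$g_h\to g$. Then $g\in\Lambda$, and $g_h\approx g$ along a subsequence.
\end{lemma}

\begin{proof}
Let $\kappa$ and $\sigma$ be as in Lemma~\ref{compact}. They are not zero,
because the convergence is strong. Put $e_h=g^{-1}g_h$. By a diagonal argument
we may assume that for each $\gamma\in\Gamma$ the distance from $e_h\gamma$ to
$\gamma e_h$, divided by $h$, has a limit in $[0,\infty]$. Consider the group
\[
\Gamma_1=\{\gamma\in\Gamma\cap g^{-1}\Gamma g:\ e_h\gamma\approx\gamma e_h\}.
\]
For $\gamma\in\Gamma_1$ we have $g_h\gamma=(g\gamma g^{-1})g_h\exp(hY_h)$ with
$Y_h$ bounded, and we may assume $Y_h\to Y$. Since $k_h$ is
$\Gamma\times\Gamma$-invariant and $|\nabla k_h|\lesssim1/h$, it follows that
$\kappa(\gamma\cdot(y,w))=\kappa(y,w+Y(y))$. Hence $|\sigma|$ is
$\Gamma_1$-invariant.

Take finitely many $\gamma_j\in\Gamma$ in distinct cosets $\Gamma_1\gamma_j$,
and let $S_j$ be the image in $M\times M$ of
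$\T(g_h\gamma_j,R)\cap\{y\in F\}$. Then
\[
\int_{S_j}|k_h|^2dm_h\longrightarrow
\int_{\gamma_jF}\int_{|w|\le R}|\kappa|^2\,dw\,dy .
\]
We claim that $m_h(S_i\cap S_j)\to0$ for $i\ne j$. Otherwise, by
Lemma~\ref{overlap}, we have $g_h\gamma_i\approx\gamma'g_h\gamma_j$ along a
subsequence, for some $\gamma'\in\Gamma$. This means that
$\gamma_i\gamma_j^{-1}\in\Gamma_1$, which is excluded. So the sum of the above
limits is at most $\sup_h\int_{M\times M}|k_h|^2dm_h<\infty$, whatever $R$ and
the $\gamma_j$. By Plancherel's theorem $|\sigma|\in L^2(\Gamma_1\bs TX)$.

Lemma~\ref{moore} shows that $\Gamma_1$ has finite index in $\Gamma$. Since
$g^{-1}\Gamma g$ contains $\Gamma_1$ and has the same covolume as $\Gamma$, we
get $g\in\Lambda$. Suppose finally that $e_h=\exp(\delta_hY_h')$ with
$\delta_h/h\to\infty$ and $Y_h'\to Y'\ne0$. The relations
$e_h\gamma\approx\gamma e_h$ show that $Y'$ is $\Gamma_1$-invariant. But the
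closed manifold $\Gamma_1\bs X$ has negative Ricci curvature, so by Bochner's
theorem it has no nonzero Killing field.
\end{proof}

\begin{corollary}\label{concentration}
For every compact $B\subset X$ and every $\e>0$ there are a finite set
$J\subset\Lambda$ and $R>0$ such that, for all small $h$, the integral of
$|k_h|^2dm_h$ over
\[
\{(x,y)\in F\times B:\ d_M(x,\nu y)>Rh\text{ for all }\nu\in J\}
\]
is less than $\e$.
\end{corollary}

\begin{proof}
Otherwise, along a subsequence, there are finite sets $J_h$ increasing to
$\Lambda$ and numbers $R_h\to\infty$ such that the restriction $f_h$ of $k_h$ to
the corresponding set has $\langle f_h,f_h\rangle\ge\e$. For a large compact
$\Omega$ we have
$\langle A_h(k_h1_\Omega),f_h\rangle=\langle f_h,f_h\rangle+o(1)$. By
Lemmata~\ref{key} and \ref{commens}, along a subsequence $f_h$ charges some
$g_h\approx g\in\Lambda$. This is impossible, since $f_h$ eventually vanishes on
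$\T(g,R_h)$.
\end{proof}

\section{Symbols and Fourier multipliers}

We denote by $\mathcal M_p$ the space of Fourier multipliers of $L^p(\pp)$. It
is contained in $L^\infty$ and equal to $\mathcal M_{p'}$. Part (b) of the next
theorem is proved by rescaling, as in \cite{Mit,KST}, and averaging over the
base point. Averaging a bounded projection over translations, in order to reach
a multiplier to which Fefferman's theorem applies, is also the method used by
Matei, Meyer and Ortega-Cerd\`a \cite{MMO} for complete interpolating sequences.

\begin{theorem}\label{symbol}
Let $T_h=B_h\psi(hD)$ be admissible. There are a subsequence and functions
$\kappa_{\alpha\beta}\in L^2(\pp)$, $\alpha,\beta\in\Gamma\bs\Lambda$, such that
for all $w,w'\in\pp$
\begin{equation}\label{limit}
k_h(\alpha ge^{hw}o,\beta ge^{hw'}o)\longrightarrow\kappa_{\alpha\beta}(w-w')
\quad\text{in }L^2_{\rm loc}(G^\circ,dg).
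\end{equation}
The matrix $\Sigma_\xi(\alpha,\beta)=\hat\kappa_{\alpha\beta}(\xi)$, called the
\emph{symbol} of $T_h$, has the following properties for almost every $\xi$.
\begin{itemize}
\item[(a)] It is a $K$-invariant function of $\xi$, and
$\Sigma_\xi(\alpha\nu,\beta\nu)=\Sigma_\xi(\alpha,\beta)$ for all
$\nu\in\Lambda\cap G^\circ$.
\item[(b)] Its entries belong to $\mathcal M_p$. Its columns are bounded in
$\ell^p$ by a constant depending only on $M$, $p$, $\psi$ and
$\sup_h\|B_h\|_{L^p\to L^p}$.
\item[(c)] The symbol of $\psi(hD)$ is $\psi(|\xi|)I$. The symbol of an adjoint
is the adjoint of the symbol, and the symbol of a product is the product of the
symbols.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{compact} to each constant sequence $\alpha\beta^{-1}$ and take
a diagonal subsequence. The resulting function $\sigma$ is invariant under a
subgroup of finite index in $\Gamma$, so it is $G^\circ$-invariant by
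Lemma~\ref{moore}. Since $\kappa_h$ is uniformly Lipschitz in $w$, we obtain
\eqref{limit} for $w'=0$. The general case follows by the change of variable
$g\mapsto ge^{hw'}$, because $e^{-hw'}e^{hw}o$ is at distance $O(h^2)$ from
$e^{h(w-w')}o$. Replacing $g$ by $gk$ with $k\in K$, or by $\nu g$, gives (a).

Note that for almost every $g$ the points $\alpha go$,
$\alpha\in\Gamma\bs\Lambda$, are distinct in $M$. Let $(c_\alpha)$ be finitely
supported and let $u,v\in C_c^\infty(\pp)$. Let $u_{\beta g}$ be the function on
$M$ that equals $u(w)$ at $\beta ge^{hw}o$ and vanishes elsewhere, and put
$v^g=\sum_\alpha\bar c_\alpha v_{\alpha g}$. By \eqref{limit}, the average of
$h^{-n}\int_MT_hu_{\beta g}\,\overline{v^g}$ over $g$ in a bounded open subset
of $G^\circ$ tends to
\[
\sum_\alpha c_\alpha\int(\kappa_{\alpha\beta}*u)\,\bar v .
\]
We have $h^{-n/p}\|u_{\beta g}\|_p\to\|u\|_p$ and, boundedly for almost every
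$g$, $h^{-n/p'}\|v^g\|_{p'}\to\|c\|_{p'}\|v\|_{p'}$. Therefore
$\sum_\alpha c_\alpha\Sigma_\xi(\alpha,\beta)$ has norm at most $C\|c\|_{p'}$ in
$\mathcal M_p$, hence in $L^\infty$. Letting $c$ run through a countable dense
set proves (b).

The first two assertions of (c) follow from \eqref{calculus} and \eqref{limit}.
Lemma~\ref{bounds} and Fatou's lemma give
$\sum_\nu\|\kappa_{\nu\beta}\|_2^2\lesssim1$ and, through the adjoint,
$\sum_\nu\|\kappa_{\alpha\nu}\|_2^2\lesssim1$. Let $T_h'$ be a second family.
The kernel of $T_hT_h'$ at $(\alpha ge^{hw}o,\beta go)$ is
\[
h^{-n}\int_Mk_h(\alpha ge^{hw}o,x)\,k_h'(x,\beta go)\,dx .
\]
We restrict $x$ to the balls of radius $Rh$ centred at the points $\nu go$,
where $\nu$ runs through a finite set $J\subset\Gamma\bs\Lambda$. By
Corollary~\ref{concentration} and the Cauchy--Schwarz inequality, the error is
arbitrarily small in $L^2_{\rm loc}(dg)$ when $J$ and $R$ are large. For almost
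every $g$ these balls are eventually disjoint. By \eqref{limit} and bounded
convergence, the restricted integral tends to
\[
\sum_{\nu\in J}\int_{|w'|\le R}\kappa_{\alpha\nu}(w-w')\,
\kappa'_{\nu\beta}(w')\,dw' .
\]
Letting $J$ and $R$ increase, we obtain
$\sum_\nu\kappa_{\alpha\nu}*\kappa'_{\nu\beta}$. Its Fourier transform is
$(\Sigma_\xi\Sigma_\xi')(\alpha,\beta)$.
\end{proof}

\subsection{Fefferman's argument and invariant multipliers}

The proof of the next lemma is that of \cite{Fef}, including Meyer's reduction
to a vector valued inequality. It uses the Besicovitch construction
\cite[Chapter X]{Ste}: for every $\e>0$ there are $N$ rectangles
$R_j\subset\R^2$ with sides $1$ and $1/N$, and unit vectors $\omega_j$ parallel
to their long sides, such that $|\bigcup R_j|<\e$ and the translates
$R_j+2\omega_j$ are disjoint.

\begin{lemma}\label{blowup}
Let $s\in\mathcal M_p$ be $K$-invariant, let $\xi_m$ tend to a regular point
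$\xi_\infty$, and let $\delta_m\to0$. If $b_m(\xi)=s(\xi_m+\delta_m\xi)$
converges weak$^*$ to $b$, then $b$ is constant.
\end{lemma}

\begin{proof}
Let $\fa$ be the centralizer of $\xi_\infty$ in $\pp$. For $Y$ in the Lie
algebra of $K$, the rotation $\exp(\delta_mY)$ preserves $s$. In the rescaled
variable it converges to the translation by $[Y,\xi_\infty]$, and these vectors
fill $\fa^\perp$. So $b(\xi)$ depends only on the projection of $\xi$ on $\fa$.

For $k_j\in K$ we have $b_m(k_j^{-1}\xi)=s(k_j\xi_m+\delta_m\xi)$, and these are
translates of a single multiplier. Let $q=p'$. The $\ell^2$-valued extension of
this multiplier, followed by Fatou's lemma, gives
\begin{equation}\label{vector}
\Bigl\|\Bigl(\sum_j|\mathcal B_ju_j|^2\Bigr)^{1/2}\Bigr\|_q
\le C\Bigl\|\Bigl(\sum_j|u_j|^2\Bigr)^{1/2}\Bigr\|_q ,
\end{equation}
where $\mathcal B_j$ is the operator with multiplier $b(k_j^{-1}\xi)$.

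Suppose that $b$ is not constant. The restricted roots span $\fa$, so $b$ is not
invariant under translations along some unit root direction $e_1\in\fa$. A root
vector provides a one-parameter subgroup of $K$ that rotates a plane
$\mathcal P\ni e_1$ and fixes $\fa\cap e_1^\perp\subset\mathcal P^\perp$. Take
the $k_j$ in this subgroup. Apply \eqref{vector} to products of functions on
$\mathcal P$ with a fixed Schwartz function on $\mathcal P^\perp$, and integrate
the results against a second Schwartz function on $\mathcal P^\perp$. We obtain
\eqref{vector} in the plane, for the multipliers $b^\flat(\omega_j\cdot\xi)$ and
arbitrary unit vectors $\omega_j$. For a suitable choice of the two Schwartz
functions, $b^\flat\in L^\infty(\R)$ is not constant.

The convolution kernel of $b^\flat$ is then not supported at $0$. After a
dilation and a change of sign we may assume that $-2$ belongs to its support. So
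there is $u\in C_c^\infty(-\frac12,\frac12)$ whose image under $b^\flat$ has
modulus at least $1$ on an interval around $-2$. Let $u_j$ be supported in
$R_j+2\omega_j$, equal to $u$ in the direction $\omega_j$ and constant across.
Then $|\mathcal B_ju_j|\ge1$ on a fixed proportion of $R_j$, and the right side
of \eqref{vector} is bounded. H\"older's inequality gives
\[
1\lesssim\int_{\bigcup R_j}\sum_j|\mathcal B_ju_j|^2\lesssim\e^{1-2/q},
\]
which is false for small $\e$.
\end{proof}

Weak limits do not see fine oscillations. To exclude them we use the $L^p$ bound
once more, in the spirit of the work of Lebedev and Olevskii \cite{LO} on
idempotent multipliers.

\begin{lemma}\label{nojump}
Let $s\in\mathcal M_p$ be $K$-invariant and let $c>0$. Assume that
$s(\xi)\in\{0\}\cup[c,\infty)$ for almost every $\xi$ with $1<|\xi|<2$. Then on
this annulus either $s=0$ almost everywhere or $s\ge c$ almost everywhere.
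\end{lemma}

\begin{proof}
Assume that both sets have positive measure. The regular points of the annulus
form a connected open set, since they are the $K$-orbit of its intersection with
an open Weyl chamber. Join a density point of each of the two sets by a path of
regular points, and slide a small cube along this path. We obtain
$\delta_m\to0$ and points $\xi_m$ on the path such that
$b_m(\xi)=s(\xi_m+\delta_m\xi)$ vanishes on exactly half of $[-1,1]^n$ and is at
least $c$ on the other half. By Lemma~\ref{blowup}, a subsequence converges
weak$^*$ to a constant $b$.

Let $\chi\in C_c^\infty(\pp)$ be equal to $1$ on $[-1,1]^n$. The inverse Fourier
transform of $\chi(b_m-b)$ is bounded in $L^p$ and bounded below in $L^2$. Since
$p<2$, it is bounded below in $L^\infty$. So there are points $x_m$ with
\[
\Bigl|\int\chi(\xi)(b_m(\xi)-b)e^{ix_m\cdot\xi}d\xi\Bigr|\gtrsim1 ,
\]
and $|x_m|\to\infty$ because $b_m\to b$ weak$^*$. Tile $\pp$ by cubes of side
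$2\pi/|x_m|$ with an edge parallel to $x_m$. On each of them $e^{ix_m\cdot\xi}$
has mean zero and $\chi$ oscillates by $o(1)$. Hence on some cube meeting the
support of $\chi$, the mean of $b_me^{ix_m\cdot\xi}$ has modulus $\gtrsim1$.
Rescaling this cube to unit size produces a nonconstant weak$^*$ limit. This
contradicts Lemma~\ref{blowup}.
\end{proof}

\section{Idempotents in Hecke algebras}

If $\Gamma\bs\Lambda$ is finite, a nonzero projection matrix has trace at least
$1$, and Lemma~\ref{nojump} can be applied to the trace of the symbol. When
$\Gamma\bs\Lambda$ is infinite we need a replacement for this gap.

Let $\G$ be a connected semisimple group over $\Q$ and let $H=\G(\A_f)$ be its
group of finite ad\`eles. Put $H_\ell=\G(\Q_\ell)$. Let $S$ be a finite set of
primes such that $U_\ell=\G(\Z_\ell)$ is hyperspecial for $\ell\notin S$. We
write $H_S=\prod_{\ell\in S}H_\ell$ and $U^S=\prod_{\ell\notin S}U_\ell$. Let
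$U=U_S\times U^S$, with $U_S$ compact and open in $H_S$. The Haar measures give
mass $1$ to $U_S$ and to each $U_\ell$. We use two classical facts.

\begin{itemize}
\item[(i)] \emph{The Kunze--Stein inequality.} For $1\le q<2$, convolution by a
bi-$U_S$-invariant function $f$ has norm at most $C_q\|f\|_q$ on $L^2(H_S)$.
Indeed the matrix coefficients of $U_S$-fixed unit vectors of the regular
representation are bounded by a multiple of Harish-Chandra's function $\Xi$
\cite{CHH}, and $\Xi\in L^{q'}$ \cite[Lemme II.1.5]{Wal}.
\item[(ii)] \emph{The spherical Plancherel theorem} \cite{Mac,Wal}. For
$\ell\notin S$ the bi-$U_\ell$-invariant functions of compact support form a
commutative algebra. Its closure as an algebra of operators on $L^2(H_\ell)$ is
$C(Z_\ell)$, where $Z_\ell$ is the quotient of the compact torus of unitary
unramified characters by the Weyl group. In particular $Z_\ell$ is connected.
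The $L^2$ norm corresponds to a probability measure of full support on $Z_\ell$.
\end{itemize}

Matrices carry the Hilbert--Schmidt norm, and $f^*(x)=f(x^{-1})^*$.

\begin{lemma}\label{adelic}
For all $d$ and $C$ there is $c>0$ with the following property. If
$f:H\to M_d(\mathbb C)$ is bi-$U$-invariant, $f=f^*=f*f\ne0$ and
$\|f\|_p\le C$, then $\|f\|_2\ge c$.
\end{lemma}

\begin{proof}
Give $Z=\prod_{\ell\notin S}Z_\ell$ the product probability measure, and take
the spherical transform of $f$ at all the primes outside $S$. For almost every
$z\in Z$ we obtain a function $f_z$ on $H_S$ with $f_z=f_z^*=f_z*f_z$. For
$p\le q\le2$, Jensen's inequality, Plancherel's theorem and the inclusion
$\ell^q\subset\ell^2$ give
\begin{equation}\label{fibres}
\int_Z\|f_z\|_q^q\,dz\le\int_{H_S}\|f(x,\cdot)\|_2^q\,dx\le\|f\|_q^q .
\end{equation}
By (i), convolution by $f_z$ is an orthogonal projection for almost every $z$.
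Its norm $N(z)$ is $0$ or $1$.

Fix a prime $\ell\notin S$ and write $z=(z_\ell,z')$. Apply \eqref{fibres} with
$S\cup\{\ell\}$ in place of $S$. For almost every $z'$, the partial transform
$f_{z'}$ belongs to $L^p(H_S\times H_\ell)$. By (i) it is a limit, in operator
norm, of bi-invariant functions of compact support. By (ii), the map
$z_\ell\mapsto f_{(z_\ell,z')}$ therefore agrees almost everywhere with a map
that is continuous in operator norm. Since $Z_\ell$ is connected and its measure
has full support, $N(z_\ell,z')$ is almost everywhere independent of $z_\ell$.

This holds for every $\ell\notin S$. By Kolmogorov's zero--one law, $N$ is
almost everywhere constant, and the constant is $1$ because $f\ne0$. Fix
$q\in(p,2)$. By (i) we have $\|f_z\|_q\gtrsim1$ almost everywhere. Then
\eqref{fibres} and H\"older's inequality give
$1\lesssim\|f\|_q\le\|f\|_p^{\theta}\|f\|_2^{1-\theta}$ for some
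$\theta\in(0,1)$.
\end{proof}

The lattice $\Gamma$ need not be a congruence subgroup. We get around this by
passing to a congruence quotient of its Hecke algebra. The idea that Hecke
operators respect such a quotient is familiar for modular forms, see \cite{Ber}.

\begin{theorem}\label{gap}
There is a linear form $L$ on matrices indexed by $\Gamma\bs\Lambda$ with the
following properties.
\begin{itemize}
\item[(a)] $L(I)=1$, and $L$ is a combination of finitely many entries
$(\alpha,\beta)$, which have representatives with $\alpha\beta^{-1}\in G^\circ$.
\item[(b)] For every $C$ there is $c>0$ such that
$L(\Pi)\in\{0\}\cup[c,\infty)$ whenever $\Pi=\Pi^*=\Pi^2$, the columns of $\Pi$
have $\ell^p$ norm at most $C$, and
$\Pi(\alpha\nu,\beta\nu)=\Pi(\alpha,\beta)$ for all $\nu\in\Lambda\cap G^\circ$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the commensurator.} The lattice $\Gamma\cap G^\circ$ is
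commensurable with a product of irreducible lattices in factors of $G^\circ$,
and $\Lambda\cap G^\circ$ is the product of their commensurators. By Margulis's
theorem \cite[Chapter IX]{Mar}, a nonarithmetic factor has finite index in its
commensurator. An arithmetic factor is commensurable with the integer points of
an adjoint $\Q$-simple group whose real points are noncompact. Its commensurator
is isomorphic to the group of rational points in the real identity component
\cite{Bor}.

Let $\G$ be the product of these $\Q$-simple groups, which may be trivial. Let
$\Lambda_0\subset\G(\Q)$ be the product of the commensurators of the arithmetic
factors. Then $\Lambda_0$ has finitely many orbits in $\Gamma\bs\Lambda$. Choose
representatives $\alpha_1,\dots,\alpha_d$. Their stabilizers $\Gamma_j$ in
$\Lambda_0$ are commensurable with $\G(\Z)$. Put $\Gamma_*=\bigcap\Gamma_j$ and
$N_j=[\Gamma_j:\Gamma_*]$, and define $a:\Lambda_0\to M_d(\mathbb C)$ by
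\[
a_{ij}(\nu)=(N_iN_j)^{-1/2}\,\Pi(\alpha_i\nu,\alpha_j).
\]
This function is bi-$\Gamma_*$-invariant, and the assumptions on $\Pi$ become
\begin{equation}\label{hecke}
a(\nu^{-1})=a(\nu)^*,\qquad
a(\nu)=\sum_{\mu\in\Gamma_*\bs\Lambda_0}a(\nu\mu^{-1})a(\mu),\qquad
\sum_{\nu\in\Gamma_*\bs\Lambda_0}|a(\nu)|^p\lesssim C^p .
\end{equation}

\smallskip
\emph{Step 2: the level.} We construct $U=U_S\times U^S$ containing $\Gamma_*$
such that
\begin{equation}\label{level}
U\nu U=U\nu\Gamma_*\qquad\text{for all }\nu\in\Lambda_0 .
\end{equation}
Let $\tilde\G$ be the simply connected cover of $\G$, and let $U_\ell'$ be the
image of $\tilde\G(\Z_\ell)$ in $H_\ell$. By strong approximation
\cite[Theorem 7.12]{PR}, the closure of an arithmetic subgroup of $\tilde\G(\Q)$
is open in $\tilde\G(\A_f)$. So if $S$ is large, the compact closure
$\overline{\Gamma_*}$ in $H$ is contained in $H_S\times U^S$, and it contains
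both $\prod_{\ell\notin S}U_\ell'$ and an open subgroup of $H_S$. Then
$U=U^S\,\overline{\Gamma_*}$ is a compact open subgroup of the required form.

We take $S$ so large that $\tilde\G\to\G$ has good reduction outside $S$. For
$\ell\notin S$ we have the Cartan decomposition
$H_\ell=U_\ell\mathbf T(\Q_\ell)U_\ell$, where $\mathbf T$ is an unramified
maximal torus \cite{Tit}. The group $U_\ell'$ is normal in $U_\ell$. Moreover
$U_\ell=\mathbf T(\Z_\ell)U_\ell'$: by Lang's theorem, the quotient of
$\G(\Z_\ell)$ and the quotient of $\mathbf T(\Z_\ell)$ by the points coming from
$\tilde\G$ are both the first cohomology group of the kernel of the cover. It
follows that $U_\ell tU_\ell=U_\ell tU_\ell'$ for $t\in\mathbf T(\Q_\ell)$, and
by normality the same holds for every $t\in H_\ell$. Therefore
\[
U\nu U=U\nu U^S\,\overline{\Gamma_*}=U\nu\overline{\Gamma_*}=U\nu\Gamma_* ,
\]
the last equality because $U$ is open.

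\smallskip
\emph{Step 3: transfer to the ad\`eles.} The group $\Gamma'=\Lambda_0\cap U$
contains $\Gamma_*$ with finite index. Define a function on $H$ by
\[
f=\sum_{\nu\in\Gamma_*\bs\Lambda_0}a(\nu)\,1_{U\nu}.
\]
At each point at most $[\Gamma':\Gamma_*]$ terms are present, so
$\|f\|_p\lesssim C$. The function $f$ is left $U$-invariant, right
$\Gamma_*$-invariant and supported in $U\Lambda_0$. By \eqref{level} it is also
right $U$-invariant. Using \eqref{hecke} we find
\[
f*f(x)=\sum_{\mu\in\Gamma_*\bs\Lambda_0}f(x\mu^{-1})a(\mu)
=\sum_{\nu\in\Gamma_*\bs(\Lambda_0\cap Ux)}\ \sum_{\mu\in\Gamma_*\bs\Lambda_0}
a(\nu\mu^{-1})a(\mu)=f(x).
\]
For $\nu\in\Lambda_0$, right invariance also gives
\[
f(\nu)=[\Gamma':\Gamma_*]^{-1}\sum_{\gamma\in\Gamma_*\bs\Gamma'}\
\sum_{\gamma'\in\Gamma'/\Gamma_*}a(\gamma\nu\gamma'),
\]
and hence $f^*=f$. Consequently
\[
\|f\|_2^2=\tr f(1)=\sum_{j=1}^d\frac1{N_j}\sum_{\gamma\in\Gamma_*\bs\Gamma'}
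\Pi(\alpha_j\gamma,\alpha_j).
\]
The right side is a linear form in $\Pi$, positive at $\Pi=I$. We normalize it
to obtain $L$. Then (a) is clear and (b) follows from Lemma~\ref{adelic}.
\end{proof}

\section{Our result}\label{result}

\begin{theorem}\label{main}
Let $M$ be a closed locally symmetric space of noncompact type and let
$1\le p\le\infty$, $p\ne2$. Let $P_j$ be spectral projections of finite rank
such that $P_ju\to u$ for every eigenfunction $u$. Then
\[
\sup_j\|P_j\|_{L^p(M)\to L^p(M)}=\infty .
\]
\end{theorem}

\begin{proof}
Suppose that the supremum is finite. By duality and interpolation with $L^2$ we
may assume that $1<p<2$ and that the $P_j$ are uniformly bounded on $L^p$ and
$L^{p'}$. Fix a real $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. Fix
also $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$ and
$(2\pi)^{-n}\int\varphi(|\xi|)d\xi=1$. Theorem~\ref{symbol}(b) gives one bound
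$C$ for the columns of the symbol of every family $P_{j(h)}\psi(hD)$. Let $L$
and $c$ be given by Theorem~\ref{gap} for this $C$. We may assume
$c\le\frac12$.

For a spectral projection $P$ and $h>0$, let $k$ be $h^n$ times the Schwartz
kernel of $P\varphi(hD)$. We define $Q(P,h)$ as the average, over $g$ in a fixed
bounded open subset of $G^\circ$, of
\[
\operatorname{Re}L\bigl((k(\alpha go,\beta go))_{\alpha,\beta}\bigr).
\]
Locally in $h$ only finitely many eigenspaces are involved. So $Q(P,h)$ is
continuous in $h$, and $Q(P_j,h)\to Q(I,h)$ for fixed $h$. By \eqref{calculus},
$Q(I,h)\to L(I)=1$ as $h\to0$. On the other hand $Q(P_j,h)=0$ for fixed $j$ and
small $h$, since $P_j$ has finite rank. By the intermediate value theorem there
are a sequence $h\to0$ and indices $j(h)$ such that
\[
Q(P_{j(h)},h)=c/2 .
\]

Along a subsequence the family $T_h=P_{j(h)}\psi(hD)$ has a symbol $\Sigma_\xi$.
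We have $T_h^*=T_h$ and $T_h^2=\psi(hD)T_h$. By Theorem~\ref{symbol}, for almost
every $\xi$ with $1<|\xi|<2$ the matrix $\Sigma_\xi$ satisfies the assumptions
of Theorem~\ref{gap}(b). So $s(\xi)=L(\Sigma_\xi)$ takes its values in
$\{0\}\cup[c,\infty)$ on this annulus. It is $K$-invariant and belongs to
$\mathcal M_p$. By Lemma~\ref{nojump}, on the annulus $s=0$ almost everywhere or
$s\ge c$ almost everywhere.

The symbol of $P_{j(h)}\varphi(hD)=\varphi(hD)T_h$ is
$\varphi(|\xi|)\Sigma_\xi$. Taking $w=w'=0$ in \eqref{limit} we obtain
\[
\frac c2=\lim_{h\to0}Q(P_{j(h)},h)
=(2\pi)^{-n}\int\varphi(|\xi|)\,s(\xi)\,d\xi .
\]
The right side is either $0$ or at least $c$, a contradiction.
\end{proof}

\begin{corollary}
Let $M$ be as above and let $1\le p<\infty$, $p\ne2$. Let $(u_m)$ be an
orthonormal basis of eigenfunctions, and let $E_j$ be finite sets of indices
such that each index belongs to all but finitely many $E_j$. Then there is
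$f\in L^p(M)$ for which the sums
$\sum_{m\in E_j}\bigl(\int_Mf\,\overline{u_m}\bigr)u_m$ are unbounded in $L^p$.
In particular $(u_m)$ is not a Schauder basis of $L^p(M)$ in any order.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} and the uniform boundedness principle.
\end{proof}

Curvature is essential. On a closed flat manifold, dilates of a polytope that
contains $0$ in its interior and is invariant under the holonomy group give
truncations that converge for $1<p<\infty$. Our proof rests on compactness and
gives no rate of growth for the norms.

\section{An example with boundary}

The same argument applies to a boundary value problem, for instance on any
hyperbolic pair of pants.

\begin{corollary}\label{boundary}
Let $M_0$ be a compact connected orientable hyperbolic manifold of dimension at
least two, with nonempty totally geodesic boundary. The conclusion of
Theorem~\ref{main} holds for the Dirichlet Laplacian and for the Neumann
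Laplacian of $M_0$.
\end{corollary}

\begin{proof}
The double $M=\Gamma\bs X$ of $M_0$ is orientable, so $\Gamma\subset G^\circ$.
The reflection that exchanges its two halves lifts to an element
$\iota\in\Lambda\setminus G^\circ$. Dirichlet eigenfunctions extend to odd
eigenfunctions of $M$, and Neumann eigenfunctions extend to even ones. We extend
each $P_j$ by $0$ on the functions of the opposite parity. This gives spectral
projections of $M$, with no larger norms. On eigenfunctions they converge to
$P_\mp u=\frac12(u\mp u\circ\iota)$.

The entries used by $L$ have $\alpha\beta^{-1}\in G^\circ$, so for them
$\Gamma\iota\alpha\ne\Gamma\beta$. By \eqref{calculus} the term containing
$\iota$ contributes $o(1)$ to $Q(P_\mp,h)$. Hence
$Q(P_\mp,h)\to\frac12>\frac c2$, and the proof of Theorem~\ref{main} goes
through with $P_\mp$ in place of $I$.
\end{proof}

\end{document}
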